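\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\lay}{\operatorname{lay}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nsum}{\mathbin{\#}}

\title{Exact Ramsey numbers of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Milner proved in 1972 that $\om^{\alpha\cdot h}\to(\om^\alpha,2^h)^2$ for every infinite countable ordinal $\alpha$.
We show that this is optimal for every $h$ whenever the leading coefficient of $\alpha$ is at least $3$, or the leading exponent of $\alpha$ has at least four terms in its Cantor normal form.
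For these $\alpha$ we compute the Ramsey number of $\om^\alpha$ against any finite list of finite complete graphs.
The lower bounds come from graphs on smooth barriers, defined by the heights at which two elements interleave.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The partition calculus of Erd\H{o}s and Rado \cite{ER} asks what becomes of Ramsey's theorem when the homogeneous set must have a prescribed order type.
For a countable ordinal $\gamma$ and a natural number $m$, let $R(\gamma,m)$ be the least ordinal $\rho$ such that every graph on $\rho$ has an independent set of order type $\gamma$ or a clique of size $m$.
Specker \cite{Sp} found that $R(\om^2,m)=\om^2$ for every $m\ge 2$, whereas $R(\om^3,3)>\om^3$.
The general upper bound is the following theorem from \cite{EM}.

\begin{theorem}[Erd\H{o}s--Milner 1972]\label{EM}
If $\nu$ is a countable ordinal and $h\ge1$, then $R(\om^{1+\nu},2^h)\le\om^{1+\nu\cdot h}$.
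\end{theorem}

For finite exponents the optimality of this bound was studied by Nosal \cite{N1,N2}.
She proved that it gives the exact value of $R(\om^n,m)$ when $n\ge5$, and she computed $R(\om^3,m)$, which is smaller.

For infinite exponents, research has concentrated on the question of when $R(\om^\alpha,m)=\om^\alpha$.
Chang \cite{Ch} and Milner (see \cite{La}) proved this equality for $\alpha=\om$.
Galvin and Larson \cite{GL} showed that already for $m=3$ it requires $\alpha$ to be of the form $\om^\beta$.
Schipperus \cite{Sc} proved that for $m=3$ it holds when the Cantor normal form of $\beta$ has at most two terms, and fails when it has at least four (we always count terms with repetitions).
Further negative relations are due to Darby \cite{Da}.
We refer to \cite{HL,DKP} for surveys.
These negative results do not say how large $R(\om^\alpha,m)$ is, and we are not aware of an infinite $\alpha$ for which the bound of Theorem~\ref{EM} was known to be attained for all $m$.

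Marcone, Montalb\'an and Volpi \cite{MMV} recently used smooth barriers to compute another ordinal valued Ramsey function, the one attached to finite Ramsey theorems with largeness conditions.
Their main formula concerns the supremum over the number of colors.
We use the same framework to compute the Ramsey numbers of Erd\H{o}s and Rado, for each fixed number of colors.
The connection is that a smooth barrier of height $\eta$ has order type $\om^\eta$, and that the heights of the nodes of its tree record how two of its elements interleave.

Write an infinite countable ordinal as $\alpha=\om^\beta\cdot k+\mu$ with $1\le k<\om$ and $\mu<\om^\beta$.
Our main result is that, if $k\ge3$ or $\beta$ has at least four terms, then for every $m\ge2$
\[
R(\om^\alpha,m)=\om^{\alpha\cdot\lceil\log_2m\rceil}.
\]
Thus for these $\alpha$ the Erd\H{o}s--Milner theorem cannot be improved for any $m$.
The smallest ordinal covered is $\om^{\om\cdot3}$.
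We also obtain the exact value when the edges of the graph are split into finitely many colors.

The theorem does not cover the exponents for which $k\le2$ and $\beta$ has at most three terms.
By the theorems of Chang and Schipperus the formula is false for some of them, and we do not determine their Ramsey numbers.
In particular we do not decide whether $R(\om^{\om^3},3)=\om^{\om^3}$, the first case left open in \cite{Sc}.
\smallskip

The paper is organized as follows.
Section~\ref{sec:barriers} divides the tree of a barrier into layers and describes interleaved pairs.
Section~\ref{sec:numbers} states the main theorem.
Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} the upper bound.
The lower bound uses the fact that certain interleavings occur in every large subset of a barrier; this is proved in Section~\ref{sec:unavoidable}.

\section{Barriers and Layers}\label{sec:barriers}

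\subsection{Barriers}

Our notation follows \cite{MMV}.
Finite subsets of $\N$ are viewed as increasing sequences, and their elements are called \emph{entries}.
We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if it is a proper one.

Let $\B$ be a barrier.
The initial segments of the elements of $\B$ form a well founded tree $T(\B)$ whose leaves are the elements of $\B$.
We call the elements of $T(\B)$ \emph{nodes} and write $\height(s)$ for the height of the node $s$.
Thus $s\sqsubset t$ implies $\height(s)>\height(t)$, and the height of $\B$ is that of the empty node.
We order $\B$ lexicographically.
The only other fact we need is that for every countable $\eta>0$ there is a smooth barrier of height $\eta$, and that its order type is $\om^\eta$ (see \cite{Ma} and \cite[Section 2.2]{MMV}).

An ordinal is \emph{indecomposable} if it is a power of $\om$.
If a set of indecomposable order type is split into finitely many parts, then one part has the same order type as the whole set.
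We write $\nsum$ for the natural sum.
The natural sum of finitely many ordinals below an indecomposable ordinal is again below it.

\subsection{Layers and Classes}\label{subsec:layers}

Fix a countable ordinal $\beta>0$ with Cantor normal form $\beta_1+\dots+\beta_d$, where $\beta_1\ge\dots\ge\beta_d$ are indecomposable, and put $\theta=\om^\beta$.
Fix also a natural number $N\ge1$ and a smooth barrier $\B$ of positive height less than $\theta\cdot N$.

\begin{definition}
The \emph{layer} $\lay(s)$ of a node $s$ is the number $j<N$ such that
\[
\theta\cdot(N-1-j)\le\height(s)<\theta\cdot(N-j).
\]
\end{definition}

Layers are numbered from the top, so that $s\sqsubseteq t$ implies $\lay(s)\le\lay(t)$.

For ordinals $\gamma>\delta$, let $\overline{\gamma,\delta}$ be the largest exponent whose coefficients in the Cantor normal forms of $\gamma$ and $\delta$ differ.
This is the overline function of \cite[Section 6]{MMV}.
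If $\gamma>\delta>\xi$ then
\begin{equation}\label{eq:max}
\overline{\gamma,\xi}=\max\bigl(\overline{\gamma,\delta},\,\overline{\delta,\xi}\bigr).
\end{equation}
Split $\beta$ into consecutive intervals $I_1,\dots,I_d$ of order types $\beta_1,\dots,\beta_d$.

\begin{definition}
Let $s\sqsubset t$ be nodes in the same layer, so that $\overline{\height(s),\height(t)}<\beta$.
The \emph{class} of $(s,t)$ is the $c$ such that $\overline{\height(s),\height(t)}\in I_c$.

For $x\in\B$ and $n\in\N$, let $x|n=\{a\in x:a<n\}$ and $\ell_x(n)=\lay(x|n)$.
If $n\in x$ and $\ell_x(n)=\ell_x(n+1)$, the \emph{class of the entry $n$ of $x$} is the class of $(x|n,\,x|(n+1))$.
The class of a nonempty set of such entries is the maximum of their classes.
\end{definition}

By \eqref{eq:max}, if $s\sqsubset t\sqsubseteq x$ and $s,t$ are in the same layer, then the class of $(s,t)$ is the class of the set $t\setminus s$ of entries of $x$.
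It is helpful to think of $n$ as a time, and of the nondecreasing function $\ell_x$ as giving the layer reached by $x$ at each time.

\subsection{Interleaved Pairs}

Let $x<y$ be elements of $\B$.
Their \emph{root} is their longest common initial segment $v$.
We put
\[
s_{xy}=\min(y\setminus v),
\]
so that $\min(x\setminus v)<s_{xy}$ and $\ell_y(s_{xy})=\lay(v)$.
If $x<y<z$, the root of $x,z$ is the shorter of the roots of $x,y$ and of $y,z$.
Hence
\begin{equation}\label{eq:starts}
s_{xz}=s_{yz}\qquad\text{or}\qquad s_{xz}=s_{xy}<s_{yz}.
\end{equation}

\begin{definition}
A pair $x<y$ with root $v$ is \emph{interleaved} if $x\setminus v$ and $y\setminus v$ are disjoint.
Their union then splits uniquely into nonempty sets
\[
X_1<Y_1<X_2<Y_2<\cdots
\]
with $X_i\subseteq x$ and $Y_i\subseteq y$, called the \emph{runs} of the pair.
The \emph{cuts} of $x$ are the nodes $v\cup X_1\cup\dots\cup X_i$, for $i\ge1$, that are different from $x$.
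The cuts of $y$ are defined in the same way.
\end{definition}

\begin{definition}
Let $J$ be a set of layers.
A \emph{$J$-profile of length $p$} is a sequence $j_1\le\dots\le j_p$ of elements of $J$, together with a number $c_i\in\{1,\dots,d\}$ for each $i<p$ such that $j_i=j_{i+1}$.
A chain $s_1\sqsubset\dots\sqsubset s_p$ \emph{has} this profile if each $s_i$ is in layer $j_i$, and $(s_i,s_{i+1})$ has class $c_i$ whenever $c_i$ is defined.
\end{definition}

The next theorem says that a set of order type $\om^{\theta\cdot k}$ has $k$ layers in which its elements can be cut at will.
The bound $6$ in the statement is just the one we need.

\begin{theorem}\label{unavoidable}
Let $k\ge1$ and let $X\subseteq\B$ have order type $\om^{\theta\cdot k}$.
There are a node $v$ and a set $J$ of $k$ layers, all greater than $\lay(v)$, with the following property.
Given $J$-profiles of lengths $p$ and $q$, where $2\le p\le6$ and $q\in\{p-1,p\}$, there is an interleaved pair $x<y$ in $X$ with root $v$ such that the cuts of $x$ have the first profile and the cuts of $y$ have the second.
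\end{theorem}

The proof of Theorem~\ref{unavoidable} is in Section~\ref{sec:unavoidable}.

\section{Ramsey Numbers of Ordinals}\label{sec:numbers}

\begin{definition}
Let $\rho$ and $\gamma$ be ordinals and let $m_1,\dots,m_r\ge2$ be natural numbers.
The relation
\[
\rho\to(\gamma,m_1,\dots,m_r)^2
\]
means that every coloring $f\colon[\rho]^2\to\{0,\dots,r\}$ has a homogeneous set of color $0$ and order type $\gamma$, or a homogeneous set of some color $i\ge1$ and size $m_i$.
The least such $\rho$ is denoted by $R(\gamma,m_1,\dots,m_r)$.
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
Let $\alpha=\om^\beta\cdot k+\mu$ be an infinite countable ordinal, where $1\le k<\om$ and $\mu<\om^\beta$.
Assume that $k\ge3$ or that the Cantor normal form of $\beta$ has at least four terms.
Then for all $m_1,\dots,m_r\ge2$
\[
R(\om^\alpha,m_1,\dots,m_r)=\om^{\alpha\cdot h},
\qquad\text{where}\quad
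h=1+\sum_{i=1}^r\bigl(\lceil\log_2m_i\rceil-1\bigr).
\]
\end{theorem}

For example, $R(\om^{\om\cdot3},3)=R(\om^{\om\cdot3},4)=\om^{\om\cdot6}$, and $R(\om^{\om\cdot3},5)=R(\om^{\om\cdot3},3,3)=\om^{\om\cdot9}$.

Since $(\alpha+1)\cdot h=\alpha\cdot h+1$ for infinite $\alpha$, the theorem also determines the Ramsey numbers of the intermediate ordinals up to a factor $\om$.

\begin{corollary}
If $\alpha$ and $h$ are as in Theorem~\ref{main} and $\om^\alpha\le\gamma\le\om^{\alpha+1}$, then
\[
\om^{\alpha\cdot h}\le R(\gamma,m_1,\dots,m_r)\le\om^{\alpha\cdot h+1}.
\]
\end{corollary}

\section{The Lower Bound}\label{sec:lower}

Throughout this section $\theta=\om^\beta$ and $d$ are as in Subsection~\ref{subsec:layers}, and we assume that $k\ge3$ or $d\ge4$.
We take $N=kh$ and divide the layers into $h$ \emph{windows}: window $w$ consists of the layers $kw,\dots,kw+k-1$.
The window of a pair $x<y$ is the window containing the layer of its root.
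The lower bound follows from the next theorem.

\begin{theorem}\label{graphs}
Let $\B$ be a smooth barrier of positive height less than $\theta\cdot kh$.
There are graphs $G_0,\dots,G_{h-2}$ on $\B$ such that:
\begin{enumerate}[(1)]
\item every edge of $G_w$ is a pair of window $w$;
\item no $G_w$ contains a triangle;
\item every subset of $\B$ of order type $\om^{\theta\cdot k}$ contains an edge of some $G_w$.
\end{enumerate}
\end{theorem}

We first derive the lower bound from it.

\begin{lemma}\label{cliques}
A union of $u$ of the graphs of Theorem~\ref{graphs} has no clique with more than $2^u$ elements.
\end{lemma}

\begin{proof}
We argue by induction on $u$, the case $u=0$ being trivial.
Let $K$ be a clique and let $w$ be the least index of the graphs in the union.
For $x,y\in K$ write $x\sim y$ if $x=y$ or the window of the pair is greater than $w$.
For distinct $x,y,z$, the root of $x,z$ extends the shorter of the roots of $x,y$ and of $y,z$.
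So $\sim$ is an equivalence relation.
By (1), two inequivalent elements of $K$ form an edge of $G_w$.
By (2) there are therefore at most two equivalence classes.
Each of them is a clique in the union of the other $u-1$ graphs.
\end{proof}

\begin{proposition}\label{lowerbound}
Under the hypotheses of Theorem~\ref{main}, we have $R(\om^\alpha,m_1,\dots,m_r)\ge\om^{\alpha\cdot h}$.
\end{proposition}

\begin{proof}
Put $h_i=\lceil\log_2m_i\rceil$.
Call a coloring \emph{good} if it has no homogeneous set of color $0$ and order type $\om^{\theta\cdot k}$, and no homogeneous set of color $i\ge1$ and size $m_i$.

Let $\B$ be as in Theorem~\ref{graphs}.
Distribute the $h-1$ graphs among the colors $1,\dots,r$ so that color $i$ receives $h_i-1$ of them, and give color $0$ to all the other pairs.
By Lemma~\ref{cliques}, a homogeneous set of color $i\ge1$ has at most $2^{h_i-1}<m_i$ elements.
By (3) the coloring is good.
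As $\theta\cdot kh$ is a limit ordinal, every ordinal below $\om^{\theta\cdot kh}$ embeds in such a $\B$, and hence has a good coloring.
This proves the proposition when $\mu=0$.

Let now $\mu>0$.
We have $\alpha\cdot h=\theta\cdot kh+\mu$.
So every ordinal below $\om^{\alpha\cdot h}$ is at most $\om^{\theta\cdot kh}\cdot\delta$ for some $\delta<\om^\mu$.
Split each of the $\delta$ copies of $\om^{\theta\cdot kh}$ into an $\om$-sequence of intervals of smaller order type.
Use a good coloring inside each interval, and color $0$ between different intervals.
There is still no homogeneous set of color $i\ge1$ and size $m_i$.
A homogeneous set of color $0$ meets each interval in order type less than $\om^{\theta\cdot k}$, and hence meets each copy in order type at most $\om^{\theta\cdot k}$.
Its order type is thus at most $\om^{\theta\cdot k}\cdot\delta<\om^\alpha$.
\end{proof}

We turn to the proof of Theorem~\ref{graphs}.
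When we work with $G_w$, \emph{we subtract $kw$ from the number of every layer}.
Window $w$ then consists of the layers $0,\dots,k-1$, and earlier layers have negative numbers.

Let $X\subseteq\B$ have order type $\om^{\theta\cdot k}$, and let $v$ and $J$ be given by Theorem~\ref{unavoidable}.
At least $k$ layers follow the layer of $v$, so this layer belongs to a window $w\le h-2$.
In the numbering relative to this window, the elements $j_1,\dots,j_k$ of $J$ satisfy
\begin{equation}\label{eq:J}
0\le\lay(v)<j_1<\dots<j_k.
\end{equation}
We use this notation to check (3) in both constructions below.

\subsection{The Case $k\ge3$}

Here only layers matter, and classes play no role.
Defining a graph by interleaving patterns goes back to Specker \cite{Sp}.
An exponent $\theta\cdot k$ resembles the finite exponent $1+k$, so the case $k=3$ corresponds to $\om^4$, which Nosal's formula does not cover.
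We can handle it because a layer, unlike a single coordinate, can contain several cuts.

\begin{definition}\label{PQ}
An interleaved pair $x<y$ of window $w$ is an edge of $G_w$ if it has one of the following two types.
\begin{itemize}
\item \emph{Type $Q(a,b,c)$}, where $2\le a<b<c$ and $b\ge k$.
There are six runs.
The cuts of $x$ are in the layers $b,c$ and those of $y$ in the layers $a,b$.
\item \emph{Type $P(b,c)$}, where $2\le b<c$ and $c\ge k$.
There are eight runs and the root is in layer $0$.
The cuts of $x$ are in the layers $b,c,c$ and those of $y$ in the layers $1,c,c$.
\end{itemize}
\end{definition}

Property (1) holds by definition.
To check (3), consider \eqref{eq:J}.
If $j_1\ge2$, then $j_{k-1}\ge k$, and Theorem~\ref{unavoidable} gives an edge of type $Q(j_1,j_{k-1},j_k)$ in $X$.
If $j_1=1$, then $\lay(v)=0$, and it gives an edge of type $P(j_{k-1},j_k)$.
In both cases we used $k\ge3$ to have $j_1<j_{k-1}$.

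To prove (2) we need the following properties of edges.

\begin{lemma}\label{edgefacts}
Let $x<y$ be an edge of type $Q(a,b,c)$ or $P(b,c)$.
\begin{enumerate}[(a)]
\item $\max x<\max y$, and $\ell_y(n)\le\ell_x(n)$ for all $n\le\max x$.
\item If $n\le\max x$ and $\ell_x(n)=\ell_y(n)\ge k$, then the type is $P(b,c)$ and the common value is $c$.
\item $\ell_x(s_{xy})=b$. Moreover $\ell_y(\max x)$ is $b$ for type $Q(a,b,c)$, and is $c$ for type $P(b,c)$.
\item Suppose that the type is $P(b,c)$. If $\ell_y(n)\le0$ then $\ell_x(n)\le b$. If $\ell_y(n)\ge2$ then $\ell_x(n)\ge c$. No entry $n$ of $x$ satisfies $1<\ell_y(n)<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of runs is even, so $\max x<\max y$.
For $n\le s_{xy}$ the node $y|n$ is an initial segment of $x|n$ and of the root.
So $\ell_y(n)\le\ell_x(n)$ and $\ell_y(n)<k$.
At later times we have
\[
\begin{array}{c|c|c}
& s_{xy}<n\le\min Y_2 & \min Y_2<n\le\max x\\ \hline
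Q(a,b,c) & \ell_y(n)\le a<b\le\ell_x(n) & \ell_y(n)\le b<c\le\ell_x(n)\\
P(b,c) & \ell_y(n)\le 1<b\le\ell_x(n) & \ell_y(n)\le c\le\ell_x(n)
\end{array}
\]
This gives (a) and (b).
Part (c) holds because $x|s_{xy}$ is the first cut of $x$ and $y|\max x$ is the last cut of $y$.

For (d), note that $\ell_y(n)\le0$ implies $n\le\max Y_1$, and that $\ell_y(n)\ge2$ implies $n>\min Y_2$.
Finally, $\ell_y$ is at most $0$ on the root and on $X_1$, equals $1$ on $X_2$, and equals $c$ on $X_3\cup X_4$.
\end{proof}

\begin{lemma}
The graph $G_w$ of Definition~\ref{PQ} has no triangle.
\end{lemma}

\begin{proof}
Suppose that $x<y<z$ is a triangle, with edges $xy$, $xz$ and $yz$.
The letters (a)--(d) refer to Lemma~\ref{edgefacts}.
Put $e=\max x$.
By (a) we have $e<\max y$ and
\begin{equation}\label{eq:order}
\ell_z(n)\le\ell_y(n)\le\ell_x(n)\qquad\text{for all }n\le e.
\end{equation}

\textbf{Case 1:} $xz$ has type $P(b,c)$.
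On the third run of $x$ in this edge we have $\ell_x=\ell_z=c$, and so $\ell_y=c$ by \eqref{eq:order}.
By (b), both $xy$ and $yz$ have types of the form $P(\,\cdot\,,c)$.
Let $n=s_{yz}$.
Then $\ell_z(n)=0$, because the root of $yz$ is in layer $0$, and $\ell_y(n)\ge2$ by (c).
Now (d) gives $\ell_x(n)\le b<c$ when applied to $xz$, and $\ell_x(n)\ge c$ when applied to $xy$.
This is a contradiction.
\medskip

From now on $xz$ has type $Q(a,b,c)$.
By (c),
\[
\ell_x(s_{xz})=b=\ell_z(e).
\]
Let $L$ be the second run of $x$ in the edge $xz$, and let $n$ be the entry of $x$ with $\ell_x(n)=b<\ell_x(n+1)$.
Then $L$ contains all the entries of $x$ in the interval $(s_{xz},n]$.
The function $\ell_z$ is equal to $a$ on the whole interval $[\min L,\max L]$.
In particular $\ell_z(n)=a\ge2$.
\medskip

\textbf{Case 2:} $yz$ has type $P(b',c')$.
By (c), $c'=\ell_z(\max y)\ge\ell_z(e)=b$.
Since $\ell_z(n)\ge2$, (d) and \eqref{eq:order} give
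\[
b\le c'\le\ell_y(n)\le\ell_x(n)=b.
\]
Thus $c'=b$, and by (b) the edge $xy$ has a type of the form $P(\,\cdot\,,b)$.
Let $X_i,Y_i$ be the runs of $xy$.
The third cut of $x$ in $xy$ is in layer $b$, so $n\in X_4$.
On $X_3$ we have $\ell_y=b$, whereas $\ell_y(s_{yz})=b'<b$.
Hence $\min X_3>s_{yz}\ge s_{xz}$, where the last inequality comes from \eqref{eq:starts}.
It follows that $X_3\subseteq L$.
The run $Y_3$ lies between $X_3$ and $n\in L$, so $\ell_z=a$ on $Y_3$.
As $1<a<b=c'$, this contradicts the last statement of (d) for the edge $yz$.
\medskip

\textbf{Case 3:} $yz$ has type $Q(a',b',c')$.
By (c), $b'=\ell_z(\max y)\ge b$.
Since $\ell_z(e)=b\ge k$, parts (a) and (b) for $yz$ give
\begin{equation}\label{eq:strict}
\ell_y(e)>b.
\end{equation}
We consider the two alternatives of \eqref{eq:starts}.

Suppose that $s_{xz}=s_{yz}$.
At this time $\ell_x=b\le b'=\ell_y$, so equality holds by \eqref{eq:order}.
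By (b), $xy$ has a type of the form $P(\,\cdot\,,b)$.
Then $\ell_y(e)=b$ by (c), against \eqref{eq:strict}.

Suppose that $s_{xz}=s_{xy}$.
Then $\ell_x(s_{xy})=b$, so the type of $xy$ is of the form $Q(\,\cdot\,,b,\,\cdot\,)$ or $P(b,\,\cdot\,)$.
The first gives $\ell_y(e)=b$, against \eqref{eq:strict}.
In the second case $\ell_y(n)\ge\ell_z(n)\ge2$, so (d) gives $\ell_x(n)>b$, against the choice of $n$.
\end{proof}

\subsection{The Case $d\ge4$}

Now one layer suffices, and we use classes.
The idea of excluding triangles by means of four kinds of runs is due to Schipperus \cite{Sc} (see also \cite{Da,HL}).
What we add is that it works for all the roots of a window at once.

\begin{definition}\label{nested}
An interleaved pair $x<y$ of window $w$ is an edge of $G_w$ if:
\begin{itemize}
\item it has thirteen runs $X_1<Y_1<\dots<X_6<Y_6<X_7$;
\item all the cuts of $x$ and of $y$ are in one layer $j\ge k$;
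\item $X_2,\dots,X_6$ have classes $2,3,4,3,2$, and $Y_2,\dots,Y_5$ have class $1$.
\end{itemize}
\end{definition}

Again (1) holds by definition.
Since $j_k\ge k$ in \eqref{eq:J}, Theorem~\ref{unavoidable} gives (3).
The next lemma completes the proof of Theorem~\ref{graphs}.

\begin{lemma}
The graph $G_w$ of Definition~\ref{nested} has no triangle.
\end{lemma}

\begin{proof}
Suppose that $x<y<z$ is a triangle, and let $X_i,Y_i$ be the runs of $xy$.
Let $I$ be the open interval $(s_{yz},\max z)$.
We have $\max z<\max y$.
We also have $s_{xy}<s_{yz}$, because $\ell_y(s_{xy})<k\le\ell_y(s_{yz})$.
Therefore
\[
x\cap I\subseteq X_2\cup\dots\cup X_6
\qquad\text{and}\qquad
y\cap I\subseteq Y_1\cup\dots\cup Y_6.
\]
The five middle runs of $y$ in $yz$ make up $y\cap I$.
The five middle runs of $x$ in $xz$ make up $x\cap(s_{xz},\max z)$.
This set equals $x\cap I$: indeed $s_{xz}\le s_{yz}$, and $\ell_z\ge k>\ell_z(s_{yz})$ on these runs.
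So the entries of $z$ split each of $x\cap I$ and $y\cap I$ into five \emph{pieces}, of classes $2,3,4,3,2$.

Looking at the entries of class $4$, we see that $I$ meets $X_4$, and that $I$ meets $Y_1$ or $Y_6$.
The facts just listed are symmetric under reversing the order of the entries, so we may assume that $I$ meets $Y_6$.
Then $Y_4$, $X_5$, $Y_5$ and $X_6$ are contained in $I$.

The last piece of $x\cap I$ contains $\max X_6$ and has class $2$, so it does not contain all of $X_5$.
Hence $z$ has an entry between $\min X_5$ and $\max X_6$.
Consequently the piece of $y\cap I$ containing $\min Y_4$ does not meet $Y_6$.
Its class is at least $2$, while $Y_2,\dots,Y_5$ have class $1$, so it meets $Y_1$.
But then $X_2\cup X_3\cup X_4$ is contained in $I$ and is not split by any entry of $z$.
So the first piece of $x\cap I$ has class $4$, a contradiction.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

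In this section we prove the following theorem, which needs no hypothesis on the Cantor normal form of $\alpha$.

\begin{theorem}\label{upperbound}
Let $\alpha$ be an infinite countable ordinal, let $h_1,\dots,h_r\ge1$, and put $h=1+\sum_i(h_i-1)$.
Then $\om^{\alpha\cdot h}\to(\om^\alpha,2^{h_1},\dots,2^{h_r})^2$.
\end{theorem}

For $r=1$ this is Theorem~\ref{EM}.
The proof is the argument of Erd\H{o}s and Milner, with ultrafilters added so that each doubling of a clique uses a single color.
On a set of indecomposable order type, the subsets of smaller order type form a proper ideal.
So there is an ultrafilter on the set all of whose members have the order type of the set.
We call such an ultrafilter \emph{full}.

\begin{lemma}\label{doubling}
Let $\rho$ be indecomposable and let $\delta$ be countably infinite.
Suppose that $f\colon[\rho\cdot\delta]^2\to\{0,\dots,r\}$ has no homogeneous set of color $0$ and order type $\delta$.
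Then there are a color $i\ge1$ and a set $A$ of order type $\rho$ with the following property: for every finite $K\subseteq A$ there is a set $B$ of order type $\rho$, disjoint from $K$, such that $f(\{x,y\})=i$ for all $x\in K$ and $y\in B$.
\end{lemma}

\begin{proof}
Assume that there are no such $i$ and $A$.
Enumerate $\delta$ without repetitions as $\xi_0,\xi_1,\dots$.
We choose points $x_0,x_1,\dots$ by recursion.
At stage $n$ we have sets $A_\xi$ for $\xi<\delta$ such that:
\begin{itemize}
\item $A_\xi<A_{\xi'}$ whenever $\xi<\xi'$;
\item $A_{\xi_j}=\{x_j\}$ for $j<n$, and every other $A_\xi$ has order type $\rho$;
\item $f(\{x_j,y\})=0$ whenever $j<n$, $\xi\ne\xi_j$ and $y\in A_\xi$.
\end{itemize}
At stage $0$ we take the $\delta$ copies of $\rho$.

At stage $n$, split $\delta\setminus\{\xi_0,\dots,\xi_n\}$ into finitely many intervals $D$ of $\delta$, each of indecomposable order type.
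Choose a full ultrafilter $U_D$ on each $D$, and a full ultrafilter $U_\xi$ on $A_\xi$ for each $\xi\in D$.
For $x\in A_{\xi_n}$, let $f_D(x)$ be the color $i$ such that
\[
\bigl\{\xi\in D:\{y\in A_\xi:f(\{x,y\})=i\}\in U_\xi\bigr\}\in U_D.
\]
If $i\ge1$, then every finite $K\subseteq f_D^{-1}(i)$ has a set $B$ as in the statement.
By our assumption $f_D^{-1}(i)$ has order type less than $\rho$.
There are finitely many such sets, so we can pick $x_n\in A_{\xi_n}$ with $f_D(x_n)=0$ for every $D$.

Replace $A_{\xi_n}$ by $\{x_n\}$.
For each $D$, shrink the sets $A_\xi$ with $\xi\in D$ to their points $y$ with $f(\{x_n,y\})=0$, and discard those whose order type is no longer $\rho$.
The surviving indices have the same order type as $D$, so we can reindex the surviving sets by $D$ in increasing order.
This gives the sets of stage $n+1$.

In the end $\xi_n\mapsto x_n$ is order preserving and its range is homogeneous of color $0$, a contradiction.
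\end{proof}

\begin{proof}[Proof of Theorem~\ref{upperbound}]
We argue by induction on $h$.
If $h=1$, then every $2^{h_i}$ is $2$ and the statement is trivial.

Let $h>1$ and $\rho=\om^{\alpha\cdot(h-1)}$, so that $\om^{\alpha\cdot h}=\rho\cdot\om^\alpha$.
Suppose that $f$ is a counterexample, and take $i$ and $A$ from Lemma~\ref{doubling}.
There is a pair of color $i$, so $h_i>1$.
Apply the induction hypothesis to $A$, with $h_i-1$ in place of $h_i$.
Since $f$ is a counterexample, the only possible outcome is a homogeneous set $K\subseteq A$ of color $i$ and size $2^{h_i-1}$.
Let $B$ be the corresponding set.
In the same way $B$ contains a homogeneous set $K'$ of color $i$ and size $2^{h_i-1}$.
Then $K\cup K'$ is homogeneous of color $i$ and size $2^{h_i}$, a contradiction.
\end{proof}

Taking $h_i=\lceil\log_2m_i\rceil$ and using Proposition~\ref{lowerbound}, we obtain Theorem~\ref{main}.

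\section{Unavoidability of the Profiles}\label{sec:unavoidable}

It remains to prove Theorem~\ref{unavoidable}.
We return to the setting of Subsection~\ref{subsec:layers}.
We first find chains with a prescribed profile in any set of nodes of large rank.
We then use ultrafilters to turn two such chains into the cuts of an interleaved pair.

A map $\phi$ from a set $A$ of nodes to the ordinals is \emph{decreasing} if $s\sqsubset t$ implies $\phi(s)>\phi(t)$.
The \emph{rank} $\rk(A)$ is the least ordinal $\xi$ such that there is a decreasing map $A\to\xi$.
The following fact is standard.

\begin{lemma}\label{natsum}
$\rk(A\cup B)\le\rk(A)\nsum\rk(B)$.
\end{lemma}

\begin{proof}
Let $A^s$ be the set of proper extensions of $s$ in $A$.
If $t\in A$ then $\rk(A^t)<\rk(A)$, and similarly $\rk(A^t)<\rk(A^s)$ for every $s\sqsubset t$.
The same holds for $B$.
So $s\mapsto\rk(A^s)\nsum\rk(B^s)$ is a decreasing map from $A\cup B$ to $\rk(A)\nsum\rk(B)$.
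\end{proof}

Fix a word $W=c_1\dots c_l$ over $\{1,\dots,d\}$ in which every word of length $5$ occurs as a consecutive subword.
A \emph{$W$-chain} is a chain $s_0\sqsubset\dots\sqsubset s_l$ of nodes, all in one layer, such that $(s_{i-1},s_i)$ has class $c_i$ for each $i$.

\begin{lemma}\label{onelayer}
If $A$ is a set of nodes in one layer and $A$ contains no $W$-chain, then $\rk(A)<\theta$.
\end{lemma}

\begin{proof}
For $s\in A$, let $g(s)$ be the largest $i\ge0$ such that $A$ contains a chain $s_0\sqsubset\dots\sqsubset s_i=s$ whose consecutive pairs have classes $c_1,\dots,c_i$.
By hypothesis $g(s)<l$.
By Lemma~\ref{natsum} it suffices to show that each $A_i=g^{-1}(i)$ has rank less than $\theta$.

Put $c=c_{i+1}$.
No pair $s\sqsubset t$ in $A_i$ has class $c$, since otherwise $g(t)>i$.
Let $\pi$ be the order isomorphism from $\beta\setminus I_c$ onto an ordinal $\beta'$.
Then $\beta'<\beta$, because $\beta'$ is obtained by deleting a term from the Cantor normal form of $\beta$.
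For $s\in A_i$ define $\phi(s)<\om^{\beta'}$ as follows: in the Cantor normal form of $\height(s)$ keep only the terms $\om^\lambda$ with $\lambda\in\beta\setminus I_c$, and replace each of them by $\om^{\pi(\lambda)}$.
If $s\sqsubset t$ are in $A_i$, then $\overline{\height(s),\height(t)}\in\beta\setminus I_c$, and so $\phi(s)>\phi(t)$.
Hence $\rk(A_i)\le\om^{\beta'}<\theta$.
\end{proof}

\begin{lemma}\label{manylayers}
Let $A$ be a set of proper extensions of a node $v$, with $\rk(A)\ge\theta\cdot k$.
Then there is $s\in A$ such that $\{t\in A:t\sqsubseteq s\}$ contains $W$-chains in $k$ different layers greater than $\lay(v)$.
\end{lemma}

\begin{proof}
For $s\in A$, let $J(s)$ be the set of layers greater than $\lay(v)$ in which $\{t\in A:t\sqsubseteq s\}$ contains a $W$-chain.
Suppose that $|J(s)|<k$ for all $s\in A$.
For any node $s$, let $\phi(s)<\theta$ be the remainder of $\height(s)$ on division by $\theta$.
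We cover $A$ by finitely many sets, of three kinds.
\begin{itemize}
\item The set of nodes of $A$ in layer $\lay(v)$.
On this set $\phi$ is decreasing with values below $\phi(v)$, so its rank is less than $\theta$.
\item For each $j>\lay(v)$, the set of $s\in A$ with $\lay(s)=j\notin J(s)$.
This set contains no $W$-chain, so its rank is less than $\theta$ by Lemma~\ref{onelayer}.
\item For each $i$ with $1\le i<k$, the set of $s\in A$ with $\lay(s)\in J(s)$ and $|J(s)|=i$.
If $s\sqsubset t$ belong to this set, then $J(s)=J(t)$, and so $\lay(s)=\max J(s)=\lay(t)$.
Hence $\phi$ is decreasing on the set, and its rank is at most $\theta$.
\end{itemize}
There are only $k-1$ sets of the third kind.
By Lemma~\ref{natsum} we get $\rk(A)<\theta\cdot k$, a contradiction.
\end{proof}

Now fix $X\subseteq\B$ of order type $\om^{\theta\cdot k}$, and let $T$ be the tree of initial segments of elements of $X$.
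For $s\in T$, let $X_s$ be the set of elements of $X$ extending $s$, and let $\sigma(s)$ be the leading exponent of its order type.
For each $s\in T\setminus X$ we choose an ultrafilter $U_s$ on the set of immediate successors of $s$ in $T$.

If some immediate successor $t$ has $\sigma(t)=\sigma(s)$, let $U_s$ be the principal ultrafilter at such a $t$.
Otherwise we call $s$ \emph{free}.
In this case, for each $\gamma<\sigma(s)$ there are infinitely many immediate successors $t$ with $\sigma(t)\ge\gamma$.
If not, $X_s$ would be a union of finitely many sets of order type less than $\om^{\sigma(s)}$ and one set of order type at most $\om^\gamma$.
So we can let $U_s$ be a nonprincipal ultrafilter containing the set $\{t:\sigma(t)\ge\gamma\}$ for every $\gamma<\sigma(s)$.

\begin{definition}
We define by recursion on $\height(s)$ when a set $Y\subseteq X$ is \emph{large at} $s\in T$.
If $s\in X$, this means that $s\in Y$.
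Otherwise it means that the set of immediate successors of $s$ at which $Y$ is large belongs to $U_s$.
\end{definition}

By induction on $\height(s)$, the sets that are large at $s$ form an ultrafilter on $X$ containing $X_s$.

\begin{lemma}\label{largerank}
If $Y$ is large at $s$, then the set of free nodes $t\sqsupseteq s$ having an extension in $Y$ has rank at least $\sigma(s)$.
\end{lemma}

\begin{proof}
We argue by induction on $\height(s)$.
If $s\in X$ then $\sigma(s)=0$.
If $U_s$ is principal, we apply the induction hypothesis to the chosen successor.
Suppose that $s$ is free, and let $\phi$ be a decreasing map on the set in question, which contains $s$.
For each $\gamma<\sigma(s)$ there is an immediate successor $t$ such that $Y$ is large at $t$ and $\sigma(t)\ge\gamma$.
The induction hypothesis for $t$ gives $\phi(s)\ge\gamma$.
Hence $\phi(s)+1\ge\sigma(s)$.
\end{proof}

\begin{lemma}\label{stopping}
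Let $s$ be free, let $Y\subseteq X_s$ be large at $s$, and let $n\in\N$.
Suppose that each $x\in Y$ is assigned a node $u(x)$ with $s\sqsubset u(x)\sqsubseteq x$.
Then there is $t\sqsupset s$ such that $\min(t\setminus s)>n$ and $\{x\in Y:u(x)=t\}$ is large at $t$.
\end{lemma}

\begin{proof}
For $t\in T$ put $Y^t=\{x\in Y:t\sqsubseteq u(x)\}$.
Since $U_s$ is nonprincipal, $Y$ is large at an immediate successor $t_0$ of $s$ whose last entry exceeds $n$.
Then $Y^{t_0}=Y\cap X_{t_0}$ is large at $t_0$.
As $T$ is well founded, there is a maximal $t\sqsupseteq t_0$ such that $Y^t$ is large at $t$.
If $\{x\in Y:u(x)=t\}$ were not large at $t$, then $\{x\in Y:t\sqsubset u(x)\}$ would be.
The latter set would then be large at some immediate successor $t'$ of $t$, and so would $Y^{t'}$.
This contradicts the maximality of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unavoidable}]
Start at the empty node and follow the principal ultrafilters as long as possible.
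We arrive at a node $v$ with $\sigma(v)=\theta\cdot k$.
It is not a leaf, so it is free.

For each set $J$ of $k$ layers greater than $\lay(v)$, let $Z_J$ be the set of $x\in X_v$ such that the free nodes $t$ with $v\sqsubset t\sqsubset x$ contain a $W$-chain in every layer of $J$.
We claim that some $Z_J$ is large at $v$.
Otherwise, since there are finitely many $J$, the set $Y=X_v\setminus\bigcup_JZ_J$ is large at $v$.
Let $A$ be the set of free proper extensions of $v$ having an extension in $Y$.
For each $\gamma<\theta\cdot k$, the set $Y$ is large at an immediate successor $t$ of $v$ with $\sigma(t)\ge\gamma$.
Since $\theta\cdot k$ is a limit ordinal, Lemma~\ref{largerank} gives $\rk(A)\ge\theta\cdot k$.
By Lemma~\ref{manylayers} some element of $Y$ belongs to some $Z_J$, which is absurd.
This proves the claim.

Fix $J$ such that $Z_J$ is large at $v$, and consider two $J$-profiles of lengths $p$ and $q$ as in the statement.
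By the choice of $W$, for each $z\in Z_J$ we can select chains of free nodes
\[
v\sqsubset u_1(z)\sqsubset\dots\sqsubset u_p(z)\sqsubset z
\qquad\text{and}\qquad
v\sqsubset u'_1(z)\sqsubset\dots\sqsubset u'_q(z)\sqsubset z
\]
having the first and the second profile respectively.
Put $u_{p+1}(z)=u'_{q+1}(z)=z$.

Let $s_0=t_0=v$ and $Z_0=Z'_0=Z_J$.
We choose nodes $s_1,\dots,s_{p+1}$ and $t_1,\dots,t_{q+1}$ in the alternating order $s_1,t_1,s_2,t_2,\dots$.
To choose $s_i$, apply Lemma~\ref{stopping} to $s_{i-1}$, $Z_{i-1}$ and $u_i$, with $n$ larger than all the entries used so far.
We obtain $s_i\sqsupset s_{i-1}$ such that
\[
Z_i=\{z\in Z_{i-1}:u_i(z)=s_i\}
\]
is large at $s_i$.
If $i\le p$, then $s_i$ is a value of $u_i$ and hence is free, so the construction can continue.
The nodes $t_i$ and the sets $Z'_i$ are obtained in the same way from the maps $u'_i$.

Let $x=s_{p+1}$ and $y=t_{q+1}$.
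Both belong to $X$, and
\[
s_1\setminus s_0<t_1\setminus t_0<s_2\setminus s_1<t_2\setminus t_1<\cdots.
\]
So $x<y$ is an interleaved pair with root $v$.
The cuts of $x$ are $s_1,\dots,s_p$ and those of $y$ are $t_1,\dots,t_q$.
Finally $x\in Z_{p+1}$ and $y\in Z'_{q+1}$, so $s_i=u_i(x)$ and $t_i=u'_i(y)$ for all $i$.
Thus the cuts have the required profiles.
\end{proof}

\end{document}
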